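\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Boundary regularity for Stefan problems]{On the boundary regularity and the Wiener criterion for degenerate multi-phase Stefan problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-phase and multi-phase Stefan problems with measurable diffusion of $p$-Laplace type, $p\ge2$, in a cylinder over an arbitrary bounded open set. We prove that at the lateral boundary the temperature satisfies the same exponential estimate in terms of the Wiener integral as a $p$-harmonic function. This yields the Wiener criterion. Under a capacity density condition it yields a H\"older modulus at the boundary, where only logarithmic moduli were known, even for $p=2$. We also show that the Wiener criterion fails for general coercive enthalpies when $p=2$ and $N\ge5$. The proofs combine a De Giorgi lemma with estimates over long time intervals.
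\end{abstract}

\maketitle

\section{Introduction}

This article concerns the lateral boundary behavior of bounded weak solutions of
\begin{equation}\label{eq}
\partial_t\beta(u)-\dv\mathcal A(x,t,u,\nabla u)\ni0\quad\text{in }\Om_T=\Om\times(0,T),
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is a bounded open set. The field $\mathcal A$ is measurable in $(x,t)$, continuous in $(u,\xi)$, and satisfies
\begin{equation}\label{str}
\mathcal A(x,t,u,\xi)\cdot\xi\ge C_1|\xi|^p,\qquad|\mathcal A(x,t,u,\xi)|\le C_2|\xi|^{p-1}
\end{equation}
for some $p\ge2$ and $C_1,C_2>0$. The enthalpy $\beta$ is a maximal monotone graph defined on $\R$. It is called coercive if $\beta(s)-\alpha_0s$ is monotone for some $\alpha_0>0$. Except in Section 4 we take
\begin{equation}\label{beta}
\beta(s)=\beta_0(s)+\sum_{i=1}^n\lambda_i\mathcal H(s-z_i),
\end{equation}
where $\beta_0$ is increasing and bi-Lipschitz, $\mathcal H$ is the Heaviside graph, $z_1<\dots<z_n$ are the transition temperatures and $\lambda_i>0$ are the latent heats. The model case is the classical two-phase Stefan problem, in which $n=1$ and $\mathcal A=\nabla u$.

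The size of the complement of $\Om$ near $x_0\in\partial\Om$ is measured by
\begin{equation}\label{wiener}
\delta(s)=\left(\frac{\capa_p(\overline B_s(x_0)\setminus\Om,B_{2s}(x_0))}{\capa_p(\overline B_s(x_0),B_{2s}(x_0))}\right)^{\frac1{p-1}},
\qquad W(r,R)=\int_r^R\delta(s)\,\frac{ds}s .
\end{equation}

Let us recall what is known. For elliptic equations, Maz'ya \cite{Ma} bounded the boundary oscillation by $\exp(-cW(r,R))$, and Kilpel\"ainen-Mal\'y \cite{KM} proved that $W(0,1)=\infty$ is also necessary for regularity. For parabolic equations of $p$-Laplace type without phase change, see Kilpel\"ainen-Lindqvist \cite{KL} and Gianazza-Liao \cite{GL20}.

Interior continuity for the Stefan problem is due to Caffarelli-Evans \cite{CE}, DiBenedetto \cite{DB82}, Sacks \cite{Sa} and Ziemer \cite{Zi} for $p=2$, and to Urbano \cite{Ur} for $p>2$. Baroni-Kuusi-Urbano \cite{BKU} found a logarithmic interior modulus. Gianazza-Liao-Urbano \cite{GLU} improved it for $p\ge N$, reaching a H\"older modulus for $p>N$. Graphs of the form \eqref{beta} were treated by Gianazza-Liao \cite{GL22}, and general coercive graphs by DiBenedetto-Vespri \cite{DV}.

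At the lateral boundary, Ziemer \cite{Zi} proved continuity at Wiener regular points for $p=2$ and graphs of two-phase Stefan or porous medium type, without a modulus. The quantitative results assume that the complement has positive measure density. Under this assumption DiBenedetto \cite{DB86}, for $p=2$, and Baroni-Kuusi-Lindfors-Urbano \cite{BKLU}, for $p\ge2$, obtained the modulus $(\log|\log r|)^{-\sigma}$. Liao \cite{Li22} improved it to $|\log r|^{-\sigma}$. As far as we know, it has remained open whether the logarithm is necessary at the boundary, whether the Wiener criterion holds for $p>2$, and whether it holds for every coercive graph.

We answer these three questions. For the graphs \eqref{beta} we prove Maz'ya's estimate in its elliptic form (Theorem \ref{main}). It implies the Wiener criterion for all $p\ge2$ (Theorem \ref{wc}), and a H\"older modulus at the boundary under a capacity density condition (Theorem \ref{hol}). A power modulus is the best possible already for harmonic functions in a cone. In contrast, the Wiener criterion fails for some coercive graph when $p=2$ and $N\ge5$ (Theorem \ref{ce}). We do not treat $p<2$, and we leave general graphs in dimensions $N\le4$ open.

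One of our tools is a passage from measure theoretic to pointwise information like the one used by Garain-Kinnunen \cite{GK}, following Liao \cite{Li21}. The troublesome term in the energy estimate, there the nonlocal tail and here the latent heat, is bounded crudely. The result is a De Giorgi lemma whose threshold is poor but independent of the radius. For the Stefan problem such lemmas go back to \cite{DB82}, and using them at every scale leads to logarithmic moduli. We use ours at only one scale for each transition temperature. This is possible because the complement of $\Om$ acts as a heat source at all times. If we wait long enough, there is a time window in which almost nothing melts, and in it the solution can be compared with a solution that has no phase change. In Section 4 the same De Giorgi lemma turns $L^2$ stability into pointwise bounds.

Section 2 contains the definitions and the tools we quote. The boundary estimate and its consequences are proved in Section 3, and the counterexample is constructed in Section 4.

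\section{Functional setting and auxiliary results}

\subsection{Notation}
We write $B_r=B_r(0)$, $a_+=\max\{a,0\}$, and $\fint$ for an integral average. The letters $c$ and $C$ denote positive constants that may change from line to line. In the lemmas of Sections 2 and 3 they depend only on $N,p,C_1,C_2$. Pointwise inequalities hold almost everywhere.

The space $W^{1,p}_0(U)$ is the closure of $C_c^\infty(U)$, and $\capa_p$ is the variational capacity. We use two facts from \cite{HKM}. If $w\in W^{1,p}(U)$ and $0\le w\le w_1\in W_0^{1,p}(U)$, then $w\in W^{1,p}_0(U)$. Moreover,
\begin{equation}\label{cap}
\capa_p(K,B_2)\le C(N,p,\rho)\capa_p(K,B_\rho)\quad\text{for compact }K\subset\overline B_1\text{ and }\rho\ge2 .
\end{equation}

\subsection{Weak solutions}
\begin{Definition}
Let $g\in C(\overline{\Om_T})\cap L^p(0,T;W^{1,p}(\Om))$. A bounded function $u$ is a weak solution of \eqref{eq} with lateral values $g$ if $u-g\in L^p(0,T;W_0^{1,p}(\Om))$ and there is a measurable selection $e\in\beta(u)$ with $\partial_te=\dv\mathcal A(x,t,u,\nabla u)$ in the sense of distributions.
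\end{Definition}

We do not assume that $u$ has a time derivative or that it is a limit of regularized solutions.

Let $H\ge1$, and let $\varphi:[0,H]\to[0,1]$ be nondecreasing and $1$-Lipschitz with $\varphi(0)=0$ and $\varphi(H)=1$. For a function $f$ on $[0,1]$ put $\Psi_f(y)=\int_0^yf(\varphi(s))\,ds$.

\begin{Definition}
A function $v\in L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(B_\rho))$ is a normalized supersolution in $B_\rho\times I$ if $v=\varphi(E)$ with $0\le E\le H$, and there is a field $G$ with
\begin{equation}\label{G}
G\cdot\nabla v\ge C_1|\nabla v|^p,\qquad|G|\le C_2|\nabla v|^{p-1},
\end{equation}
such that, for every nonnegative nonincreasing Lipschitz function $f$,
\begin{equation}\label{ent}
\partial_t\Psi_f(E)-\dv(f(v)G)\ge|f'(v)|\,G\cdot\nabla v
\end{equation}
in the sense of distributions.

It has the jump $(\eps,J)$ if $H=1+J$ and $\varphi(y)=\min\{y,\eps\}+(y-\eps-J)_+$. Here $0\le\eps<1$ and $J>0$, or else $(\eps,J)=(1,0)$, which means that there is no jump.

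It has a source of strength $\delta\in(0,1]$ if there is a compact set $K\subset\overline B_1$ such that $\capa_p(K,B_2)\ge\delta^{p-1}\capa_p(\overline B_1,B_2)$ and $(1-v)\zeta\in L^p_{\rm loc}(I;W_0^{1,p}(B_\rho\setminus K))$ for all $\zeta\in C_c^\infty(B_\rho)$.
\end{Definition}

Testing \eqref{ent} with $0\le\zeta\in C_c^\infty(B_\rho)$ gives, for almost all $t_1<t_2$,
\begin{equation}\label{en}
C_1\int_{t_1}^{t_2}\!\!\int|f'(v)||\nabla v|^p\zeta\,dx\,dt\le\int\Psi_f(E(x,t_2))\zeta\,dx+C_2\int_{t_1}^{t_2}\!\!\int f(v)|\nabla v|^{p-1}|\nabla\zeta|\,dx\,dt .
\end{equation}

\begin{Lemma}\label{norm}
Let $\beta_0(s)=s$, $L>0$ and $\rho\ge2$. Assume that $u\le\mu$ and $g\le\mu-L$ in $(B_{\rho r}(x_0)\cap\Om)\times(t_1,t_0)$, that $\delta(r)>0$, and that $(\mu-L,\mu]$ contains at most one $z_i$. Define
\[
v(y,s)=\min\big\{1,L^{-1}\big(\mu-u(x_0+ry,t_1+L^{2-p}r^ps)\big)\big\},
\]
and put $v=1$ at the points corresponding to $x\notin\Om$ or $t\ge t_0$. Then $v$ is a normalized supersolution in $B_\rho\times(0,\infty)$ with a source of strength $\delta(r)$. Its jump is $((\mu-z_i)/L,\lambda_i/L)$ if $z_i\in(\mu-L,\mu]$, and $(1,0)$ if there is no such $z_i$.
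\end{Lemma}

\begin{proof}
Let $e^+=\max\beta(\mu)$ and $e^-=\max\beta(\mu-L)$. In the new variables set
\[
E=L^{-1}\min\{e^+-e,\,e^+-e^-\},\qquad G=-L^{1-p}r^{p-1}\mathcal A\,\chi_{\{v<1\}},
\]
with $E=H$ and $G=0$ where $v$ has been extended. The source property follows from $0\le(u-\mu+L)_+\le(u-g)_+$.

Suppose first that $f(1)=0$. Then $f(v)\le C(1-v)$, so $f(v)\eta$ has zero boundary values on $\partial\Om$ for every nonnegative test function $\eta$ supported before the time $t_0$. Test the equation with the forward and the backward time averages of $f(v)\eta$. Since $\Psi_f$ is concave with derivative $f(v)$ at $E$, the two choices give opposite inequalities in the limit. This is the chain rule of \cite{AL,Ca}, and it gives equality in \eqref{ent} before the time $t_0$.

Taking $f=\min\{1,j(1-s)\}$ and letting $j\to\infty$ gives \eqref{ent} for $f=1$. The general case follows from $f=f(1)+(f-f(1))$. The inequality persists across $t_0$ because $\Psi_f(E)\le\Psi_f(H)$.
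\end{proof}

\subsection{Auxiliary results}
The device of replacing a field by a monotone one that agrees with it along the gradient also appears in Baroni \cite{Ba}.

\begin{Lemma}\label{mon}
If $G$ and $\nabla v$ satisfy \eqref{G}, there is a Carath\'eodory field $\widetilde{\mathcal A}(x,t,\xi)$, monotone in $\xi$, such that $\widetilde{\mathcal A}(x,t,\nabla v)=G$. It satisfies \eqref{str} with constants depending only on $p,C_1,C_2$, and it is linear in $\xi$ if $p=2$.
\end{Lemma}

\begin{proof}
Where $\nabla v=0$ take $|\xi|^{p-2}\xi$. Elsewhere let $P$ be the orthogonal projection onto $(\nabla v)^\perp$, and take the gradient of the convex function
\[
F(\xi)=\frac1p\left(\frac{|G\cdot\xi|^p}{(G\cdot\nabla v)^{p-1}}+|P\xi|^p\right).
\]
Then $\nabla F(\nabla v)=G$ and $|\nabla F(\xi)|\le C|\xi|^{p-1}$. Since
\[
|\xi-P\xi|\le\frac{|G\cdot\xi||\nabla v|}{G\cdot\nabla v}+\frac{C_2}{C_1}|P\xi|,
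\]
we also have $\nabla F(\xi)\cdot\xi=pF(\xi)\ge c|\xi|^p$.
\end{proof}

\begin{Lemma}\label{wh}(\textbf{Weak Harnack inequality})
There are $R_*\ge8$, $c_*\in(0,1)$ and $0<T_1<T_2$ with the following property. Let $w\ge0$ be a weak supersolution of $\partial_tw-\dv\widetilde{\mathcal A}(x,t,\nabla w)=0$ in $B_{R_*}\times(0,\infty)$, with $\widetilde{\mathcal A}$ as above, and let $k>0$. For almost every $t$ with $\fint_{B_4}w(x,t)\,dx\ge k$ we have
\[
w\ge c_*k\quad\text{in }B_4\times(t+T_1k^{2-p},t+T_2k^{2-p}).
\]
\end{Lemma}

For $p>2$ this is Kuusi's theorem \cite[Theorem 1.1]{Ku}, applied to a truncation $\min\{w,l\}$, with $l$ rational, whose average is close to $k$. For $p=2$ it follows from Aronson's lower bound for the Green function \cite{Ar}.

We also use the parabolic Sobolev inequality and the lemma on fast geometric convergence \cite[Chapter I, Proposition 3.1 and Lemma 4.1]{DB}.

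\section{Boundary estimate}

Our main result follows from Lemma \ref{grow} and Lemma \ref{cross} below. For $x_0\in\partial\Om$ we write $Q_R=(B_R(x_0)\cap\Om)\times(t_0-R^p,t_0)$.

\begin{Theorem}\label{main}(\textbf{Boundary estimate})
Let $p\ge2$, and assume \eqref{str} and \eqref{beta}. Let $u$ be a weak solution of \eqref{eq} with lateral values $g$, where $|u|,|g|\le M$. There are positive constants $c$ and $C$, depending only on $N,p,C_1,C_2,\beta$ and $M$, such that for $x_0\in\partial\Om$, $0<r<R$ and $R^p\le t_0\le T$,
\begin{equation}\label{est}
\inf_{Q_R}g-C\exp(-cW(r,R))\le u\le\sup_{Q_R}g+C\exp(-cW(r,R))
\end{equation}
in $(B_r(x_0)\cap\Om)\times(t_0-\frac12R^p,t_0)$.
\end{Theorem}

\begin{proof}
By symmetry it suffices to prove the upper bound. The proof uses only the inequalities \eqref{str} along the solution, and the zero boundary values of $(u-k)_+$ for $k\ge\sup_{Q_R}g$. Both properties survive the substitution $u\mapsto\beta_0(u)$, so we may assume that $\beta_0(s)=s$.

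Let $\kappa$, $\Gamma$ and $R^*$ be as in Lemmas \ref{grow} and \ref{cross}, and put $\vartheta=\kappa/\Gamma$. Let $\omega_0\le\frac12$ be a positive number not exceeding the distance between any two of the $z_i$. Fix $\omega\in(0,\omega_0]$ and set
\[
k=\sup_{Q_R}g+\omega,\qquad\sigma=\omega^{1+2/\vartheta},\qquad r_j=(R^*)^{-j}R,\qquad\delta_j=\delta(r_j).
\]
Starting from the bound $u\le M$ in $Q_R$, we run through the indices $j\ge j_0$ with $\delta_j\ge j^{-2}$ in increasing order. The number $j_0\ge1$ is chosen below.

Suppose that before step $j$ we know $u\le\mu$ in $(B_{r_{j-1}}(x_0)\cap\Om)\times(t,t_0)$. We stop if $\mu\le k+\omega$. Otherwise let $z$ be the largest element of $\{k,z_1,\dots,z_n\}$ that does not exceed $\mu$. In each of the cases below we obtain
\[
u\le\mu'\quad\text{in }(B_{r_j}(x_0)\cap\Om)\times(t+\theta_jr_j^p,t_0),\qquad\theta_j\le C(\omega\delta_j)^{-\Gamma_1},
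\]
where $\Gamma_1=\Gamma_1(N,p)$.

\textbf{Case 1: $\mu-z>\sigma$.} Apply Lemma \ref{norm} with $L=\mu-z$ and $r=r_j$. There is no jump, and Lemma \ref{grow} gives $\mu'-z=(1-c\delta_j)(\mu-z)$. For a fixed $z$, the sum of the $\delta_j$ over all steps of this kind is at most $C\log(1/\omega)$.

In the remaining cases $0\le\mu-z\le\sigma$. Then $z>k$, so $z$ is a transition temperature. We apply Lemma \ref{norm} with $L=\omega$, so that $\eps=(\mu-z)/\omega\le\omega^{2/\vartheta}$ and $H\le C/\omega$.

\textbf{Case 2: $\eps\le c_0(\delta_j/H)^\Gamma$.} Here $c_0$ is the constant of Lemma \ref{cross}, which gives $\mu'<z$. This case occurs at most once for each $z$, and $\delta_j\le1$.

\textbf{Case 3: $\eps>c_0(\delta_j/H)^\Gamma$.} Now $\delta_j^{-\kappa}\ge cH^{-1}\eps^{-\vartheta}$. By Lemma \ref{grow}, the new value $\eps'=(\mu'-z)/\omega$ satisfies $\eps'>0$ and
\[
\eps-\eps'=c\min\{\delta_j,H^{-1}\eps\delta_j^{1-\kappa}\}\ge cH^{-2}\delta_j\eps^{1-\vartheta}.
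\]
The lower bound on $\eps$ gives the stated bound for $\theta_j$. By concavity, $\eps^\vartheta-(\eps')^\vartheta\ge cH^{-2}\delta_j$. For a fixed $z$, the sum of the $\delta_j$ over all steps of this kind is therefore at most $CH^2\omega^2\le C$.

The total waiting time is at most
\[
CR^p\sum_{j\ge j_0}(j^2/\omega)^{\Gamma_1}(R^*)^{-jp}\le CR^p\omega^{-\Gamma_1}2^{-j_0}.
\]
This is at most $\frac12R^p$ for a suitable $j_0\le C\log(1/\omega)$. The omitted indices contribute at most $j_0+2$ to $\sum\delta_j$, and $z$ takes at most $n+1$ values. Hence the procedure stops by the index $l$ if $\sum_{j=0}^l\delta_j\ge C\log(1/\omega)$.

Choose $l$ with $r_{l+1}<r\le r_l$. By \eqref{cap} we have $W(r,R)\le C\sum_{j=0}^l\delta_j$. Thus $W(r,R)\ge C\log(1/\omega)$ implies $u\le\sup_{Q_R}g+2\omega$ in the required set. We take $\omega=\exp(-W(r,R)/C)$ if this number is at most $\omega_0$. Otherwise \eqref{est} follows from $|u|,|g|\le M$.
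\end{proof}

\begin{Theorem}\label{wc}(\textbf{Wiener criterion})
Let $p\ge2$, let $\beta$ be as in \eqref{beta}, and let $(x_0,t_0)\in\partial\Om\times(0,T]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $W(0,1)=\infty$.
\item[(b)] For every $\mathcal A$ satisfying \eqref{str}, every weak solution with lateral values $g$ has the essential limit $g(x_0,t_0)$ at $(x_0,t_0)$.
\item[(c)] The statement in (b) holds for $\mathcal A=|\xi|^{p-2}\xi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (a). Apply \eqref{est} with the top time $\min\{T,t_0+R^p/4\}$, let $r\to0$, and then let $R\to0$. This gives (b), which contains (c).

If (a) fails, then by \cite{KM} there are $g\in C(\overline\Om)\cap W^{1,p}(\Om)$ and a bounded $p$-harmonic function $u$ with $u-g\in W^{1,p}_0(\Om)$ that does not tend to $g(x_0)$. It is a stationary solution of \eqref{eq}, so (c) fails.
\end{proof}

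\begin{Theorem}\label{hol}(\textbf{H\"older modulus at the boundary})
In the setting of Theorem \ref{main}, assume that $g$ is H\"older continuous and that $\delta(s)\ge\delta_0>0$ for $0<s<R_0$, where $R_0^p\le t_0$. Then
\[
|u(x,t)-g(x_0,t_0)|\le C\big(|x-x_0|+|t-t_0|^{1/p}\big)^\alpha\quad\text{in }\Om_T,
\]
where $\alpha>0$ and $C$ depend only on the data of Theorem \ref{main}, on $\delta_0$ and $R_0$, and on the H\"older exponent and norm of $g$.
\end{Theorem}

\begin{proof}
For small $r$, apply \eqref{est} with $R=\sqrt{rR_0}$ and the top time $\min\{T,t_0+R^p/4\}$. We have $\exp(-cW(r,R))\le(r/R_0)^{c\delta_0/2}$, and the oscillation of $g$ is bounded by a power of $R$.
\end{proof}

\subsection{Preliminaries}
The first lemma holds for every $\varphi$.

\begin{Lemma}\label{dg}(\textbf{De Giorgi lemma})
Let $v$ be a normalized supersolution in $B_2\times(t-1,t)$, and let $0<\xi\le k\le1$. If
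\[
|\{v<k\}\cap(B_2\times(t-1,t))|\le c(\xi/H)^{N+2},
\]
then $v\ge k-\xi$ in $B_1\times(t-\frac12,t)$.
\end{Lemma}

\begin{proof}
Let $k_j=k-\xi+2^{-j}\xi$, $w_j=(k_j-v)_+$, and
\[
\mathcal Q_j=B_{1+2^{-j}}\times(t-\tfrac12-2^{-j-1},t),\qquad Y_j=|\{v<k_j\}\cap\mathcal Q_j|.
\]
For $f(s)=(k_j-s)_+$, the properties of $\varphi$ give
\[
\tfrac12w_j^2\le\Psi_f(H)-\Psi_f(E)\le Hw_j .
\]
Let $\zeta_j$ be a cutoff function that equals $1$ in $\mathcal Q_{j+1}$ and vanishes near the parabolic boundary of $\mathcal Q_j$, with $|\nabla\zeta_j|+|\partial_t\zeta_j|\le C2^j$. Testing \eqref{ent} with $\zeta_j^p$ and using $w_j\le1$, we obtain
\[
\esssup_t\int(w_j\zeta_j^p)^2\,dx+\iint|\nabla(w_j\zeta_j^p)|^p\,dx\,dt\le C2^{jp}HY_j .
\]
The parabolic Sobolev inequality gives
\[
(2^{-j-1}\xi)^{p(N+2)/N}Y_{j+1}\le C(2^{jp}HY_j)^{1+p/N}.
\]
Hence $Y_j\to0$ if $Y_0\le c\,\xi^{N+2}H^{-(N+p)/p}$, which follows from the hypothesis.
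\end{proof}

Truncating below the jump and applying the estimate for equations without phase change would give a gain of order $\eps\delta$. This is not enough to reach the jump. The next lemma improves the power of $\delta$. The first estimate in its proof is of the type used in \cite{Ku,GL20}.

\begin{Lemma}\label{grow}(\textbf{Growth below a jump})
Let $v$ be a normalized supersolution in $B_{R_*}\times(0,\infty)$ with jump $(\eps,J)$, $\eps>0$, and a source of strength $\delta$. Put
\[
\kappa=\frac1{N(p-1)+1},\qquad\gamma=\min\{\delta,H^{-1}\eps\delta^{1-\kappa}\}.
\]
Then $v\ge c\gamma$ in $B_4\times(C\gamma^{2-p},\infty)$, where $c\le\frac12$. If there is no jump, then $\gamma=\delta$.
\end{Lemma}

\begin{proof}
Let $w=\min\{v,\eps\}$. In \eqref{ent} replace $f$ by $f(s)\min\{1,j(\eps-s)_+\}$ and let $j\to\infty$. We find that $w$ satisfies \eqref{ent} and \eqref{en}, with the field $G\chi_{\{v<\eps\}}$ and with $\int_0^wf$ in place of $\Psi_f(E)$. By Lemma \ref{mon}, Lemma \ref{wh} applies to $w$.

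Let $k=c_1\gamma$, where $c_1\in(0,\frac12)$ is to be chosen, and let $\tau=\frac12(T_2-T_1)k^{2-p}$. Note that $\tau\ge c$. By Lemma \ref{wh}, it suffices to show that there is no interval $I$ of length $\tau$ such that
\begin{equation}\label{small}
\fint_{B_4}w(x,t)\,dx\le k\quad\text{for almost every }t\in I .
\end{equation}
Assume \eqref{small}. The constants below do not depend on $c_1$.

\textbf{Estimate of the flux.} Let $\alpha=1/(pN)$, $U=1+w/k$ and $Z=U^{(p-1-\alpha)/p}$. Let $\eta\in C_c^\infty(B_4)$ satisfy $0\le\eta\le1$ and $\eta=1$ in $B_3$. Use \eqref{en} for $w$ with $f(s)=(1+s/k)^{-\alpha}$ and $\zeta=\eta^{lp}$, where $l=l(N,p)$ is large. Divide by $k^{p-1}\tau$, which is comparable to $k$, and apply Young's inequality. This gives
\begin{equation}\label{f1}
\fint_I\!\int\big(U^{-1-\alpha}|\nabla U|^p\eta^{lp}+|\nabla(Z\eta^l)|^p\big)dx\,dt\le C+C\fint_I\!\int U^{p-1-\alpha}\eta^{(l-1)p}\,dx\,dt .
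\end{equation}
By the H\"older and Sobolev inequalities and \eqref{small},
\[
\int U^{p-1-\alpha+1/N}\eta^{lp}dx\le\|Z\eta^l\|^p_{L^{pN/(N-1)}}\|U\|_{L^1(B_4)}^{1/N}\le C\int|\nabla(Z\eta^l)|^pdx .
\]
For large $l$, Young's inequality therefore absorbs the last term of \eqref{f1}. Since $p-1-\alpha+1/N=(1+\alpha)(p-1)$, we obtain
\[
\fint_I\!\int_{B_3}\big(U^{-1-\alpha}|\nabla U|^p+U^{(1+\alpha)(p-1)}\big)dx\,dt\le C .
\]
By H\"older's inequality,
\begin{equation}\label{f2}
\fint_I\!\int_{B_3}\big(|\nabla w|^{p-1}+w^{p-1}\big)dx\,dt\le Ck^{p-1}.
\end{equation}

\textbf{Estimate of the level set.} Let $m(t)=|\{v(\cdot,t)\ge\eps\}\cap B_2|$. By \eqref{small}, $m(t)\le Ck/\eps$. From \eqref{en} with $f(s)=(\eps-s)_+$, together with \eqref{f2}, we get
\[
\fint_I\!\int_{B_2}\big(|\nabla w|^p+w^p\big)dx\,dt\le C\eps k^{p-1}.
\]
By the Sobolev inequality, the inner integral is at least $c\,\eps^pm(t)^{1-1/N}$. Consequently
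\begin{equation}\label{f3}
\fint_Im(t)\,dt\le C(k/\eps)^{p-1+1/N}.
\end{equation}

\textbf{Estimate of the capacity.} Choose $t_2$ in the second half of $I$ such that \eqref{en} and \eqref{small} hold at $t_2$ and $m(t_2)\le2\fint_Im$. Let $I'=\{t\in I:t<t_2\}$. Let $\zeta\in C_c^\infty(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $\overline B_1$.

We use \eqref{en} for $v$ with $f(s)=1-s$ and the test function $\zeta^p$. Note that $\Psi_f(E)\le w+H\chi_{\{v\ge\eps\}}$. We estimate the last term of \eqref{en} by \eqref{f2} on $\{v<\eps\}$, and by Young's inequality on $\{v\ge\eps\}$. Since also $v^p\le w^{p-1}+\chi_{\{v\ge\eps\}}$, we arrive at
\[
\fint_{I'}\!\int|\nabla(v\zeta)|^pdx\,dt\le Ck^{p-1}+CH\fint_Im(t)\,dt .
\]
By the source property, the inner integral is at least $\capa_p(K,B_2)\ge c\delta^{p-1}$. Since $(1-\kappa)(p-1+1/N)=p-1$, the estimate \eqref{f3} and the choice of $k$ give $c\delta^{p-1}\le Cc_1\delta^{p-1}$. This is a contradiction if $c_1$ is small.
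\end{proof}

Now let $v$ be a normalized supersolution in $B_{4R_*}\times(0,\infty)$ with jump $(\eps,J)$, where $0\le\eps\le\frac12$. In \eqref{ent} take $f=\min\{1,(1-j(s-\eps))_+\}$ and let $j\to\infty$. It follows that
\[
\nu=\partial_t\min\{E,\eps+J\}-\dv(G\chi_{\{v\le\eps\}})
\]
is a nonnegative distribution, and hence a Radon measure. It is the heat delivered to the region at or below the jump. Subtracting it from \eqref{ent} with $f=1$, we see that $\hat v=(v-\eps)_+=E-\min\{E,\eps+J\}$ satisfies
\begin{equation}\label{hat}
\partial_t\hat v-\dv(G\chi_{\{v>\eps\}})\ge-\nu .
\end{equation}
By \eqref{en} with $f(s)=(\eps-s)_+$ and Young's inequality, the integral of $|\nabla\min\{v,\eps\}|^p$ over $B_{2R_*}\times(t_1,t_2)$ is at most $C\eps^2(1+t_2-t_1)$. Test the definition of $\nu$ with a cutoff function, and use H\"older's inequality and $2(p-1)/p\ge1$. For almost every $t_1$ and all $t_2>t_1$ we obtain
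\begin{equation}\label{nu}
\nu(B_{R_*}\times(t_1,t_2))\le\int_{B_{2R_*}}(\eps+J-E(x,t_1))_+\,dx+C\eps(1+t_2-t_1).
\end{equation}

\begin{Lemma}\label{quiet}(\textbf{Windows with little melting})
Let $v$ be as above, with a source of strength $\delta$. There are $c$ and $C$ such that, if $\tau=C\delta^{2-p}$, $t>0$ and
\[
\nu(B_{R_*}\times(t,t+\tau))\le c(\delta/H)^{N+3},
\]
then $v\ge c\delta$ in $B_1\times(t+\tau-\frac12,t+\tau)$.
\end{Lemma}

\begin{proof}
Let $\widetilde{\mathcal A}$ be given by Lemma \ref{mon} for $\hat v$ and $G\chi_{\{v>\eps\}}$. Let $\zeta$ be as in the last part of the previous proof, and let $U=B_{R_*}\setminus K$. By the theory of monotone operators \cite[Proposition III.4.1]{Sh}, there is a solution $h$ of
\[
\partial_th=\dv\widetilde{\mathcal A}(x,s,\nabla h)\ \text{ in }U\times(t,\infty),\qquad h(\cdot,t)=0,\qquad h(\cdot,s)-\tfrac12\zeta\in W_0^{1,p}(U).
\]
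It satisfies $0\le h\le\frac12$. Extend it by $\frac12$ on $K$. As in Lemma \ref{norm}, $2h$ is a normalized supersolution without a jump and with a source of strength $\delta$. Its structure constants depend only on $p,C_1,C_2$. Lemma \ref{grow} gives
\begin{equation}\label{hl}
h\ge2c_2\delta\quad\text{in }B_4\times(t+\tau-1,\infty)
\end{equation}
for suitable constants $c_2$ and $C$.

Put $y=h-\hat v$. Since $\eps\le\frac12$, we have $0\le y_+\le(h-\frac12\zeta)_++\zeta(1-v)$. Hence $y_+(\cdot,s)\in W^{1,p}_0(U)$. By \eqref{hat},
\[
\partial_ty-\dv\big(\widetilde{\mathcal A}(\nabla h)-\widetilde{\mathcal A}(\nabla\hat v)\big)\le\nu\quad\text{in }U\times(t,\infty).
\]
Take Steklov averages $[\,\cdot\,]_b$ in time and test with $\min\{1,j([y]_b)_+\}$. This function belongs to $W_0^{1,p}(U)$ and takes values in $[0,1]$, so the right-hand side contributes at most the mass of $\nu$. The initial term vanishes as $b\to0$, because $y_+\le h$. Let $b\to0$, discard the diffusion term by monotonicity, and let $j\to\infty$. We get
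\[
\int_{B_{R_*}}(h-\hat v)_+(x,s)\,dx\le\nu(B_{R_*}\times(t,t+\tau))\quad\text{for almost every }s\in(t,t+\tau).
\]
Since $\hat v\le v$, it follows from \eqref{hl} that
\[
|\{v<c_2\delta\}\cap(B_2\times(t+\tau-1,t+\tau))|\le(c_2\delta)^{-1}\nu(B_{R_*}\times(t,t+\tau)).
\]
Lemma \ref{dg} with $k=c_2\delta$ and $\xi=k/2$ completes the proof.
\end{proof}

\begin{Lemma}\label{cross}(\textbf{Crossing a jump})
Let $R^*=8R_*^2$ and $\Gamma=2N+p+5$. Let $v$ be a normalized supersolution in $B_{R^*}\times(0,\infty)$ with jump $(\eps,J)$ and a source of strength $\delta$. There is $c_0>0$ such that $\eps\le c_0(\delta/H)^\Gamma$ implies
\[
v\ge c\delta>\eps\quad\text{in }B_1\times(C(H/\delta)^\Gamma,\infty).
\]
\end{Lemma}

\begin{proof}
The function $\tilde v(x,t)=v(2R_*x,(2R_*)^pt)$ is a normalized supersolution in $B_{4R_*}\times(0,\infty)$ with the same jump. By \eqref{cap} it has a source of strength $c\delta$.

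Let $S=C_3(H/\delta)^{N+p+2}$, where $C_3$ is large. We then take $c_0$ so small that $\eps S\le1$. By \eqref{nu}, the measure $\tilde\nu$ associated with $\tilde v$ has mass at most $CH$ in $B_{R_*}\times I$ for every interval $I$ of length at most $S$. Such an interval, of length $(2R_*)^{-p}S$, contains at least $cS\delta^{p-2}$ disjoint windows of the length required by Lemma \ref{quiet}. One of them has mass at most
\[
CH\delta^{2-p}/S\le CC_3^{-1}(\delta/H)^{N+3}.
\]
Fix $C_3$ so that Lemma \ref{quiet} applies to this window. Scaling back, we find that every interval of length $S$ contains a set of times $t_1$ of positive measure with $v(\cdot,t_1)\ge c\delta$ in $B_{2R_*}$. If $c_0$ is small, then $c\delta>\eps$, and so $E(\cdot,t_1)\ge\eps+J$ in $B_{2R_*}$.

Given $t>2S$, choose such a time $t_1\in(t-2S,t-S)$. The integral in \eqref{nu} now vanishes, and
\[
\nu(B_{R_*}\times(t_1,t))\le C\eps S\le CC_3c_0(\delta/H)^{N+3}.
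\]
If $c_0$ is small, Lemma \ref{quiet} applies to $v$ in the window ending at $t$. Hence $v\ge c\delta$ in $B_1\times(t-\frac12,t)$. Since $t>2S$ was arbitrary, the lemma follows.
\end{proof}

\section{Failure of the Wiener criterion for general graphs}

In this section $p=2$, the time interval is $(-1,0)$, and the equation is
\begin{equation}\label{lin}
\partial_t\beta(u)=\dv(a(x,t)\nabla u).
\end{equation}
We fix $g\in C_c^\infty(B_1)$ with $0\le g\le1$ and $g=1$ in $B_{1/2}$. The following result is proved at the end of the section, by iterating Lemma \ref{ball}.

\begin{Theorem}\label{ce}(\textbf{Counterexample})
Let $N\ge5$. There are a domain $\Om\subset B_1$ with $0\in\partial\Om$, a continuous function $\beta$ with $\beta(s)-s$ nondecreasing, and a measurable function $a$ with $\Lambda^{-1}\le a\le1$, where $\Lambda=\Lambda(N)$, such that
\begin{enumerate}
\item[(a)] $W(0,1)=\infty$ at $x_0=0$;
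\item[(b)] equation \eqref{lin} has a weak solution $0\le u\le1$ with lateral values $g$ whose essential lower limit at $(0,0)$ is at most $\frac34$, although $g(0)=1$.
\end{enumerate}
\end{Theorem}

The complement of $\Om$ near the origin consists of small balls. Shortly before $t=0$, the heat leaving each ball is stored in a sequence of shells around it, at rapidly decreasing temperatures. This reduces the effect of the ball at the origin by an arbitrarily large factor, while $\Lambda$ stays fixed.

\subsection{Preliminaries}
Let $m=\frac52$. Since $N\ge5$, we have $-\Delta|x|^{-m}\ge|x|^{-m-2}$. Fix a multiple $q$ of $4$ so large that $D=(2q)^{2/m}$ satisfies $32\le D\le q/(2\cdot4^{N-1})$. This is possible because $m>2$. Put
\[
\Lambda_1=16q,\qquad\Theta=16\Lambda_1D\log(8q),\qquad\Lambda=1536\,q^2\Theta .
\]

A \emph{configuration} is a triple $(\Om',a,\beta)$ with the following properties.
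\begin{itemize}
\item The set $\Om'$ is $B_1$ minus finitely many disjoint closed balls contained in $B_{1/2}\setminus\{0\}$.
\item The coefficient satisfies $\Lambda^{-1}\le a\le1$ and equals $1$ near $x=0$. It is independent of time between finitely many switching times.
\item The function $\beta$ is continuous and piecewise linear with finitely many pieces, and $\beta'\ge1$, $\beta(0)=0$, $\beta(1)\le2$.
\end{itemize}
Its \emph{solution} is the weak solution of \eqref{lin} in $\Om'\times(-1,0)$ with lateral values $g$ and initial value $0$, extended by $1$ to the balls.

We use the following classical facts; see \cite{AL,Br}. Between switching times the equation is a gradient flow in $H^{-1}$. The solution exists, is unique, satisfies $0\le u\le1$, and is continuous for $t>-1$. Moreover, $\partial_tu\in L^2$ away from $t=-1$. Hence $u$ can be compared with any Lipschitz supersolution $V$ in a subcylinder, by testing with $\min\{1,j(u-V)_+\}$.

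Testing with $u-g$ and with $u(t+s)-u(t)$, and using $\beta'\ge1$, gives
\begin{equation}\label{comp}
\iint|\nabla u|^2dx\,dt\le C,\qquad\iint|u(x,t+s)-u(x,t)|^2dx\,dt\le Cs,
\end{equation}
uniformly over all configurations.

\begin{Lemma}\label{stab}(\textbf{Stability})
Let $(\Om_j,a_j,\beta_j)$ and $(\Om',a,\beta)$ be configurations with solutions $u_j$ and $u$. Assume that the domains and the coefficients agree outside balls shrinking to the origin, and that $\beta_j\to\beta$ uniformly on $[0,1]$. Then $u_j\to u$ in $L^2$.

Suppose also that $B_\rho\subset\Om'$ and that $u\le\mu'<\mu<1$ in $B_\rho\times(-2\tau,0)$. Then, for each $\rho'>0$ and all large $j$, we have $u_j\le\mu$ in $(B_{\rho/2}\setminus B_{\rho'})\times(-\tau,0)$. If $\Om_j=\Om'$, the same holds in $B_{\rho/2}\times(-\tau,0)$.
\end{Lemma}

\begin{proof}
By \eqref{comp}, the sequence is relatively compact in $L^2$. Every limit solves the problem for $(\Om',a,\beta)$, because a point has zero capacity. By uniqueness it equals $u$.

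In particular, the measure of $\{u_j>(\mu+\mu')/2\}$ in $B_\rho\times(-2\tau,0)$ tends to $0$. By the chain rule, $1-u_j$ is a normalized supersolution with $H\le2$ after rescaling any small interior cylinder. Cover the set in question by finitely many such cylinders and apply Lemma \ref{dg}.
\end{proof}

We say that $u$ is \emph{below $\mu$ at the vertex} if $u\le\mu'$ in some cylinder $B_\rho\times(-\tau,0)$ with $B_\rho\subset\Om'$, for some $\mu'<\mu$.

\subsection{The graph}
Suppose that $\beta'=1$ on $(b,\infty)$. We define a \emph{block of depth $n$ at $b$} as follows. Put
\[
\ell=(4^{N-1}/q)^n,\qquad\ell_i=\ell q^{-i}.
\]
The only interval of generation $0$ is $[b,b+\ell]$. For $i<n$, the lowest quarter of each interval of generation $i$ is divided into $q/4$ intervals of generation $i+1$, each of length $\ell_{i+1}$. On the part of an interval of generation $i\le n$ that is not covered by the next generation, we redefine $\beta'=D^{n-i}$. This increases $\beta$ by at most $D^n\ell\le2^{-n}$.

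The left endpoints of the $(q/4)^n$ intervals of generation $n$ are called \emph{bases}. They are at least $\ell_n$ apart. A base $\mu$ lies in the lowest quarter of each of its ancestors. Therefore $\beta'\le D^n$ on $(\mu,\infty)$, and for $0\le i\le n$,
\begin{equation}\label{b1}
\beta'\le D^{n-i}\ \text{ on }(\mu,\mu+\tfrac34\ell_i),\qquad\beta'=D^{n-i}\ \text{ on }(\mu+\tfrac14\ell_i,\mu+\tfrac34\ell_i).
\end{equation}
It follows that
\begin{equation}\label{b2}
\beta'(\mu+s)\le\max\{1,\,2D^{n-i+1}(s/\ell_i)^{2/m}\}\quad\text{for }0<s\le5\ell_i .
\end{equation}
Indeed, this is clear for $s\le\frac34\ell_n$. Otherwise $\frac34\ell_{l+1}<s\le\frac34\ell_l$ for some $l$ with $i-1\le l<n$. Then $\beta'(\mu+s)\le D^{n-l}$, and \eqref{b2} follows from $D\ge q^{2/m}$.

\subsection{Adding one ball}
\begin{Lemma}\label{ball}
Consider a configuration whose highest block has depth $n$, with $\beta'=1$ above this block. Let $\mu<\frac12$ be a base of the block, and assume that the solution is below $\mu$ at the vertex. Let $R_0>0$ be sufficiently small and let $|x_*|=4^{n+1}R_0$. Remove from $\Om'$ the closed ball with center $x_*$ and radius $\rho_*=\ell^{1/(N-2)}R_0$. Then $a$ can be modified in $B_{2|x_*|}$ so that the solution of the new configuration is below $\mu+\ell_n$ at the vertex.
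\end{Lemma}

\begin{proof}
Write $r=|x-x_*|$. For $0\le i\le n$ put
\[
R_i=4^iR_0,\qquad\tau_i=\Theta D^{n-i}R_i^2,\qquad\eta_i=2^{i-n-2}\ell_n,
\]
and put $\tau_{n+1}=0$. Note that $\tau_{i+1}\le\tau_i/2$. For $-\tau_i<t<-\tau_{i+1}$ we set
\[
a=\Lambda^{-1}\ \text{ if }r<R_i,\qquad a=\Lambda_1^{-1}\ \text{ if }R_i<r<2R_i,
\]
and we leave $a$ unchanged elsewhere. Since $|x_*|=4R_n$, the new coefficient equals $1$ near the origin. Near $x_*$ it is a nondecreasing function of $r$. Hence
\begin{equation}\label{rad}
-\dv(a\nabla\phi)\ge-a\Delta\phi\quad\text{for every smooth nonincreasing }\phi=\phi(r).
\end{equation}

The old solution is at most $\mu'<\mu$ in some cylinder $B_\rho\times(-2\tau,0)$, in which we may assume that the old coefficient equals $1$. Fix $\varrho<\rho/4$ so small that
\[
2\exp(-\lambda\tau/2)\le\eta_0,\qquad\text{where }\lambda=(\Lambda D^n\varrho^2)^{-1}.
\]
Let $u$ be the new solution. If $R_0$ is small, Lemma \ref{stab} gives $u\le\mu$ for $r=\varrho$ and $-\tau<t<0$. We also require $\tau_0\le\tau/2$, $5R_n<\varrho$, and $4D^{n-i}R_i^2<\varrho^2$ for all $i$.

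We prove by induction on $i\le n$ that
\begin{equation}\label{Pi}
u\le\mu+\eta_i+\ell_i(R_i/r)^m\quad\text{for }R_i\le r\le\varrho,\ -\tau_i\le t<0 .
\end{equation}
For $i=0$, consider
\[
V=\mu+(\rho_*/r)^{N-2}+\exp(-\lambda(t+\tau))(2-r^2/\varrho^2).
\]
By \eqref{rad} and $\beta'(V)\le D^n$, it is a supersolution for $\rho_*<r<\varrho$ and $-\tau<t<0$. It dominates $u$ on the parabolic boundary of this set. For $r\ge R_0$ we have $(\rho_*/r)^{N-2}\le\ell(R_0/r)^m$, so \eqref{Pi} holds for $i=0$. Now assume \eqref{Pi} for some $i<n$.

\textbf{Cooling of the exterior.} Define $S$ by $\ell_i(R_i/S)^m=\eta_i$. Then $S\ge2R_i$ and $S^2\le4D^{n-i}R_i^2$. By \eqref{Pi}, $u\le\mu+\eta_{i+1}$ for $S\le r\le\varrho$ and $t\ge-\tau_i$. In the region $R_i<r<S$, $-\tau_i<t<-\tau_{i+1}$, the coefficient is a function $a(r)\ge\Lambda_1^{-1}$. There we consider
\[
V=\mu+\eta_{i+1}+\Phi(r)+\exp(-\lambda'(t+\tau_i))\,\ell_i(R_i/r)^m,
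\]
where
\[
\Phi(r)=\frac{\ell_i}{8q}\int_r^\infty\frac{mR_i^m}{a(s)s^{m+1}}\,ds,\qquad\lambda'=(8\Lambda_1D^{n-i+1}R_i^2)^{-1},
\]
and $a(s)=1$ for $s>2R_i$.

The function $\Phi$ is a stationary supersolution, because $a\,r^{N-1}|\Phi'|$ increases with $r$. It satisfies $\Phi(R_i)\ge\ell_i$ and $\Phi\le2\ell_i(R_i/r)^m$. For $r\ge2R_i$ it equals $\frac18\ell_{i+1}(R_i/r)^m$. In particular $V-\mu\le5\ell_i(R_i/r)^m$, and \eqref{b2} gives
\[
\beta'(V)r^2\le8D^{n-i+1}R_i^2=(\Lambda_1\lambda')^{-1}.
\]
Together with \eqref{rad}, this shows that $V$ is a supersolution. By \eqref{Pi} it dominates $u$ on the parabolic boundary of the region. Since $\lambda'(\tau_i-\tau_{i+1})\ge\log(8q)$, we conclude that
\begin{equation}\label{cool}
u(\cdot,-\tau_{i+1})\le\mu+\eta_{i+1}+\tfrac14\ell_{i+1}(R_i/r)^m\le\mu+\tfrac13\ell_{i+1}\quad\text{for }2R_i\le r\le\varrho .
\end{equation}

\textbf{Storage in the shell.} Let $\psi(y)=0$ for $y\le0$, $\psi(y)=y^2/2$ for $0\le y\le\frac12$, and $\psi(y)=y/2-\frac18$ for $y\ge\frac12$. For $2R_i<r<\varrho$ and $-\tau_{i+1}<t<0$ consider
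\[
V=\mu+\ell_{i+1}\left(\frac13+\frac{t+\tau_{i+1}}{6\tau_{i+1}}+\psi(y)\right),\qquad y=4q\Big(3-\frac r{R_i}\Big).
\]
The gradient of $V$ vanishes for $r\ge3R_i$, and $a=\Lambda^{-1}$ for $r<4R_i$ at these times. Outside the layer $0<y<\frac12$ we have $\partial_tV\ge0\ge\dv(a\nabla V)$. In the layer, $V-\mu$ lies between $\frac13\ell_{i+1}$ and $\frac58\ell_{i+1}$. There \eqref{b1} and the choice of $\Lambda$ give
\[
\partial_t\beta(V)=\frac{D^{n-i-1}\ell_{i+1}}{6\tau_{i+1}}=\frac{\ell_{i+1}}{96\,\Theta R_i^2}=\frac{16q^2\ell_{i+1}}{\Lambda R_i^2}\ge\dv(a\nabla V).
\]
Thus $V$ is a supersolution. At $r=2R_i$ we have $V\ge\mu+\ell_i\ge u$ by \eqref{Pi}. At $r=\varrho$ we have $V\ge\mu\ge u$, and at the initial time $V\ge u$ by \eqref{cool}. Hence
\begin{equation}\label{store}
u\le\mu+\tfrac12\ell_{i+1}\quad\text{for }r=R_{i+1},\ -\tau_{i+1}\le t<0 .
\end{equation}

By \eqref{rad}, the right-hand side of \eqref{Pi} with index $i+1$ is a stationary supersolution. By \eqref{cool} and \eqref{store}, it dominates $u$ on the parabolic boundary of the corresponding region. This completes the induction.

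Finally, $3R_n\le r\le5R_n$ in $B_{R_n}$. So \eqref{Pi} with $i=n$ gives $u\le\mu+\frac12\ell_n$ in $B_{R_n}\times(-\tau_n,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ce}]
Let $b_k=\frac12-2^{-k}$ for $k\ge2$. We start from $\Om'=B_1$, $a=1$ and $\beta(s)=s$, whose solution is $0$.

Suppose that the current solution is below $b_k$ at the vertex and that $\beta'=1$ on $(b_k,\infty)$. Insert a block at $b_k$ of depth $n\ge k$. We take $n$ so large that $\ell<2^{-k-1}$ and, by Lemma \ref{stab}, the new solution is still below $b_k$ at the vertex. The bound $\beta(1)\le2$ is preserved.

The smallest base is $b_k$, and the bases are at least $\ell_n$ apart. We may therefore apply Lemma \ref{ball} to all the bases in increasing order. Each time we take $|x_*|$ smaller than a quarter of its previous value. At the end the solution is below $b_{k+1}$ at the vertex, and we pass to $k+1$.

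Let $u_1,u_2,\dots$ be all the solutions produced in this way. For each $j$ choose a cylinder $Z_j$ with vertex $(0,0)$ and diameter at most $1/j$ in which $u_j\le\frac12$. By Lemma \ref{stab}, we can make each choice of $n$ or $R_0$ so that also
\[
\|u_{j+1}-u_j\|_{L^2}\le2^{-j-4}\min_{i\le j}|Z_i|^{1/2}.
\]
Then $u_j$ converges in $L^2$ to a function $u$, and $u<\frac34$ on a subset of $Z_j$ of positive measure for every $j$.

Let $\Om$ be $B_1\setminus\{0\}$ with all the balls removed. The functions $\beta$ converge uniformly, and the coefficients are eventually constant in $j$ away from the origin. By \eqref{comp}, $u$ solves \eqref{lin} in $\Om\times(-1,0)$ with the limiting $\beta$ and $a$. It equals $1$ on each ball and has zero trace on $\partial B_1$. Since the origin has zero capacity, $u-g\in L^2(-1,0;W^{1,2}_0(\Om))$. This proves (b).

For $2|x_*|<s<4|x_*|$, a ball of a block of depth $n$ gives
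\[
\delta(s)\ge c(\rho_*/|x_*|)^{N-2}=c\,\ell\,4^{-(n+1)(N-2)} .
\]
These ranges of $s$ are disjoint for different balls. The $(q/4)^n$ balls of the block therefore contribute at least
\[
c\,(q/4)^n\ell\,4^{-(n+1)(N-2)}=c\,4^{2-N}
\]
to the Wiener integral. There are infinitely many blocks, so (a) holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.
\bibitem{Ba} P. Baroni, Sharp H\"older estimates for $p$-Laplace type equations with measure data, arXiv:2612.06270.
\bibitem{BKLU} P. Baroni, T. Kuusi, C. Lindfors and J. M. Urbano, Existence and boundary regularity for degenerate phase transitions, SIAM J. Math. Anal. 50 (2018), 456--490.
\bibitem{BKU} P. Baroni, T. Kuusi and J. M. Urbano, A quantitative modulus of continuity for the two-phase Stefan problem, Arch. Ration. Mech. Anal. 214 (2014), 545--573.
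\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971.
\bibitem{CE} L. A. Caffarelli and L. C. Evans, Continuity of the temperature in the two-phase Stefan problem, Arch. Ration. Mech. Anal. 81 (1983), 199--220.
\bibitem{Ca} J. Carrillo, Entropy solutions for nonlinear degenerate problems, Arch. Ration. Mech. Anal. 147 (1999), 269--361.
\bibitem{DB82} E. DiBenedetto, Continuity of weak solutions to certain singular parabolic equations, Ann. Mat. Pura Appl. 130 (1982), 131--176.
\bibitem{DB86} E. DiBenedetto, A boundary modulus of continuity for a class of singular parabolic equations, J. Differential Equations 63 (1986), 418--447.
\bibitem{DB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, 1993.
\bibitem{DV} E. DiBenedetto and V. Vespri, On the singular equation $\beta(u)_t=\Delta u$, Arch. Ration. Mech. Anal. 132 (1995), 247--309.
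\bibitem{GK} P. Garain and J. Kinnunen, On the regularity theory for mixed local and nonlocal quasilinear parabolic equations, arXiv preprint, 2021.
\bibitem{GL20} U. Gianazza and N. Liao, A boundary estimate for degenerate parabolic diffusion equations, Potential Anal. 53 (2020), 977--995.
\bibitem{GL22} U. Gianazza and N. Liao, Continuity of the temperature in a multi-phase transition problem, arXiv:2109.04435.
\bibitem{GLU} U. Gianazza, N. Liao and J. M. Urbano, Improved moduli of continuity for degenerate phase transitions, arXiv:2408.11555.
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Dover, 2006.
\bibitem{KL} T. Kilpel\"ainen and P. Lindqvist, On the Dirichlet boundary value problem for a degenerate parabolic equation, SIAM J. Math. Anal. 27 (1996), 661--683.
\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994), 137--161.
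\bibitem{Ku} T. Kuusi, Harnack estimates for weak supersolutions to nonlinear degenerate parabolic equations, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 673--716.
\bibitem{Li21} N. Liao, Regularity of weak supersolutions to elliptic and parabolic equations: lower semicontinuity and pointwise behavior, J. Math. Pures Appl. 147 (2021), 179--204.
\bibitem{Li22} N. Liao, On the logarithmic type boundary modulus of continuity for the Stefan problem, arXiv:2102.10278.
\bibitem{Ma} V. G. Maz'ya, On the continuity at a boundary point of solutions of quasi-linear elliptic equations, Vestnik Leningrad. Univ. 25 (1970), 42--55.
\bibitem{Sa} P. E. Sacks, Continuity of solutions of a singular parabolic equation, Nonlinear Anal. 7 (1983), 387--409.
\bibitem{Sh} R. E. Showalter, Monotone Operators in Banach Space and Nonlinear Partial Differential Equations, American Mathematical Society, 1997.
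\bibitem{Ur} J. M. Urbano, Continuous solutions for a degenerate free boundary problem, Ann. Mat. Pura Appl. 178 (2000), 195--224.
\bibitem{Zi} W. P. Ziemer, Interior and boundary continuity of weak solutions of degenerate parabolic equations, Trans. Amer. Math. Soc. 271 (1982), 733--748.
\end{thebibliography}

\end{document}
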